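\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{A short proof of P\'olya's conjecture\\ for hyperbolic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai and Zhao showed that geodesic balls in hyperbolic space of curvature
$-\kappa^2$ and dimension $d\ge2$ satisfy
\[
\lambda_k(B_R)>\frac{(d-1)^2\kappa^2}{4}
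+4\pi^2\left(\frac{k}{\omega_d\Vol_\kappa(B_R)}\right)^{2/d},
\qquad k\ge1,
\]
with an explicit remainder in the corresponding counting inequality.
We give a short proof of their full theorem, with a slightly larger
remainder. The analysis of the Jost solution and its phase is replaced
by an induction on the angular order. The inductive step consists of a
Riccati inequality and a tangent plane inequality for the classical
action, which is jointly convex in the order and the radius.
\end{abstract}

\section{Introduction}

For a bounded open set $\Omega$ in a Riemannian manifold of dimension
$d\ge2$, list the eigenvalues of the Dirichlet Laplacian with
multiplicity as $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$, and put
$N_\Omega(\lambda)=\#\{j:\lambda_j(\Omega)\le\lambda\}$. If $\Omega$ is
smooth, Weyl's law \cite{Chavel} reads
\begin{equation}\label{eq:weyl}
N_\Omega(\lambda)\sim C_d\Vol(\Omega)\lambda^{d/2}
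\quad\text{as }\lambda\to\infty,
\qquad C_d=\frac{\omega_d}{(2\pi)^d},
\end{equation}
where $\omega_d=\pi^{d/2}/\Gamma(d/2+1)$.

P\'olya \cite{Polya54} conjectured that in Euclidean space
$N_\Omega(\lambda)$ never exceeds the right side of \eqref{eq:weyl}, and
he confirmed this for domains that tile \cite{Polya61}. Euclidean balls
were settled by Filonov, Levitin, Polterovich, and Sher \cite{FLPS}, by
means of Bessel phase functions and lattice counting. More recently,
Tang and Wang \cite{TW} treated simply connected planar domains, and
Baur \cite{Baur} and Speciel \cite{Speciel} gave short
operator-theoretic proofs for the Euclidean disk.

In the hyperbolic space $\mathbb H^d_\kappa$ of curvature $-\kappa^2$,
the spectrum starts at $\rho_{d,\kappa}^2=(d-1)^2\kappa^2/4$. Laptev
conjectured that P\'olya's inequality remains true when the energy is
measured from this point; see \cite{ILW} and \cite[Conjecture~1]{DZ}.
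Dai and Zhao \cite{DZ} proved this for geodesic balls $B_R$. To state
their theorem, write $x_+=\max\{x,0\}$ and set
\begin{align*}
\varepsilon(z)&=\frac1\pi\int_0^\infty
\log\left|\frac{z+t}{z-t}\right|\frac{\mathrm dt}{e^{2\pi t}-1},\\
G_{\kappa,R,s}(\nu)&=\frac1\pi\int_0^R
\sqrt{\bigl(s^2-\kappa^2\nu^2\csch^2(\kappa r)\bigr)_+}\dd r,\\
\mathcal D_{d,\kappa}(R,s)&=\frac2{(d-2)!}\int_0^\infty
\nu^{d-2}\min\bigl\{G_{\kappa,R,s}(\nu),\varepsilon(s/\kappa)\bigr\}\dd\nu .
\end{align*}
The last integrand vanishes for $\nu\ge(s/\kappa)\sinh(\kappa R)$.

\begin{theorem}[{\cite[Theorem~1.1]{DZ}}]\label{thm:balls}
Let $d\ge2$ and $\kappa,R,s>0$, and let $V$ be the volume of
$B_R\subset\mathbb H^d_\kappa$. Then
$0<\mathcal D_{d,\kappa}(R,s)\le C_dVs^d$ and
\begin{equation}\label{eq:refined}
N_{B_R}(\rho_{d,\kappa}^2+s^2)\le C_dVs^d-\mathcal D_{d,\kappa}(R,s),
\end{equation}
with strict inequality if the right side is positive. Hence
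\begin{equation}\label{eq:count}
N_{B_R}(\rho_{d,\kappa}^2+s^2)<C_dVs^d
\end{equation}
and
\begin{equation}\label{eq:eigen}
\lambda_k(B_R)>\rho_{d,\kappa}^2
+4\pi^2\left(\frac{k}{\omega_dV}\right)^{2/d},\qquad k\ge1.
\end{equation}
If either $\rho_{d,\kappa}^2$ or $4\pi^2$ is replaced by a larger
constant, then \eqref{eq:eigen} fails for some $R$ and $k$.
\end{theorem}

Our aim is a simpler proof of this theorem. We deduce it from an
estimate in which $\varepsilon$ is replaced by the elementary function
\[
\delta(z)=\frac1\pi\int_0^{1/2}\arctan\frac{\tau}{z}\dd\tau,\qquad z>0.
\]
Lemma~\ref{lem:corrections} shows that $\delta>\varepsilon$, so this
estimate is slightly stronger than \eqref{eq:refined}.

\begin{theorem}\label{thm:delta}
For $d\ge2$ and $\kappa,R,s>0$,
\begin{equation}\label{eq:delta}
N_{B_R}(\rho_{d,\kappa}^2+s^2)\le\frac2{(d-2)!}\int_0^\infty
\nu^{d-2}\bigl(G_{\kappa,R,s}(\nu)-\delta(s/\kappa)\bigr)_+\dd\nu .
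\end{equation}
\end{theorem}

We now describe the method. Following the scheme of \cite{FLPS}, one
bounds the number of zeros of each radial solution by the action $G$
and sums over the angular orders. Most of the work in \cite{DZ} goes
into the first step, their Proposition~3.1. It requires a
hypergeometric Jost solution, a Green kernel for the third order Appell
equation, connection formulas at the origin, and the formulas of
Stirling and Binet. The second step uses the lattice theorems of
\cite{FLPS}. Freitas and Salavessa \cite{FS} have since shortened the
second step, but for hyperbolic balls they quote the first from
\cite{DZ}.

Our observation is that the summation needs only a weaker radial bound,
in which the action is evaluated half a unit above the usual order
$\ell+(d-2)/2$. This weaker bound passes directly from one order to the
next. Zeros at the next order are critical points at the present one.
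A Riccati inequality shows that a critical point cannot follow a zero
too closely, and by convexity of the action this distance is enough to
compensate for the increase in the order. The induction starts from the
zeros of $\sin$ and $J_0$.

Several ingredients have earlier sources. Summing by radial levels with
the inverse of the action is taken from Li \cite[Section~4]{Li} and
Freitas and Salavessa \cite[Sections~3 and~4]{FS}; with our radial
bound it reduces to the midpoint inequality. The raising relation
\eqref{eq:raise} belongs to the classical factorization method
\cite{IH}. Riccati equations for ratios of contiguous functions are a
known way to bound distances between zeros; see Segura \cite{Segura}.
The action at the shifted order is the one used in supersymmetric WKB
theory \cite{CBC}. The new step, as far as we know, is to combine the
Riccati bound with joint convexity of the action. We use no result of
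\cite{DZ} or \cite{FLPS}. The theorems of \cite{DZ} on general open
sets are independent of Theorem~\ref{thm:balls} and are not considered.

Section~\ref{sec:prelim} separates variables, proves the convexity of
the action, and compares $\varepsilon$ with $\delta$.
Section~\ref{sec:balls} contains the induction and the proofs of both
theorems.

\section{Notation and preliminaries}\label{sec:prelim}

Rescaling the metric replaces $(\kappa,R,s)$ by $(1,\kappa R,s/\kappa)$
and leaves $N_{B_R}(\rho_{d,\kappa}^2+s^2)$, $Vs^d$, $G_{\kappa,R,s}$
and $s/\kappa$ unchanged. We therefore take $\kappa=1$ from now on,
fix $s>0$, and write $\rho=(d-1)/2$.

\subsection{The radial equation and zero counting}

Spherical harmonics of degree $\ell$ on $\mathbb S^{d-1}$ form a space
of dimension $m_{d,\ell}=\binom{\ell+d-1}{d-1}-\binom{\ell+d-3}{d-1}$,
where $\binom nj=0$ for $n<j$. Telescoping, we get for every integer
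$L\ge0$
\begin{equation}\label{eq:mult}
\sum_{\ell=0}^Lm_{d,\ell}
=\frac{2(L+\rho)}{(d-1)!}\prod_{i=1}^{d-2}(L+i)
\le\frac{2(L+\rho)^{d-1}}{(d-1)!},
\end{equation}
because the factors $L+i$ have arithmetic mean $L+\rho$. For $d=2$ the
product is empty.

In polar coordinates,
$\Delta=\partial_r^2+2\rho\coth r\,\partial_r
+\csch^2r\,\Delta_{\mathbb S^{d-1}}$.
If $Y$ is a spherical harmonic of degree $\ell$, then
$(\sinh r)^\ell u(r)Y$ satisfies $-\Delta f=(\rho^2+s^2)f$ exactly when
\begin{equation}\label{eq:radial}
u''+2\mu\coth r\,u'+(s^2+\mu^2)u=0,\qquad \mu=\ell+\rho .
\end{equation}
For $\mu\in\{\frac12,1,\frac32,\dots\}$, let $u_\mu$ be the solution
that is regular at the origin, with $u_\mu(0)=1$. It is even and
analytic, and its zeros are simple. Differentiating \eqref{eq:radial}
shows that $u_\mu'/\sinh r$ is a regular solution of the same equation
with $\mu+1$ in place of $\mu$. Comparing values at $r=0$ gives
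\begin{equation}\label{eq:raise}
u_\mu'=-\frac{s^2+\mu^2}{2\mu+1}\,\sinh r\;u_{\mu+1}.
\end{equation}

We need one half of Sturm's oscillation theorem, and recall its proof.

\begin{lemma}\label{lem:sturm}
Let $n_\mu$ be the number of zeros of $u_\mu$ in $(0,R]$. Then
\[
N_{B_R}(\rho^2+s^2)\le\sum_{\ell\ge0}m_{d,\ell}\,n_{\ell+\rho}.
\]
\end{lemma}

\begin{proof}
Put $\mu=\ell+\rho$ and $\sigma=(\sinh r)^{2\mu}$. By separation of
variables \cite[Chapter~II]{Chavel}, the spectrum of $B_R$ consists of
the eigenvalues $\lambda$ of the problems
\[
-(\sigma\phi')'=(\lambda-\rho^2+\mu^2)\sigma\phi,
\qquad \phi\in C^\infty[0,R],\qquad\phi(R)=0,
\]
each counted $m_{d,\ell}$ times. Suppose that one of these problems has
more than $n_\mu$ eigenvalues $\lambda\le\rho^2+s^2$. At most one of
them equals $\rho^2+s^2$, and this requires $u_\mu(R)=0$. So those
strictly below $\rho^2+s^2$ outnumber the zeros of $u_\mu$ in $(0,R)$,
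and some nonzero combination $\phi$ of their eigenfunctions vanishes at
all these zeros. Then $\phi/u_\mu$ is smooth on $[0,R]$, and
integration by parts gives the contradiction
\[
0>\int_0^R\bigl(\phi'^2-(s^2+\mu^2)\phi^2\bigr)\sigma\dd r
=\int_0^Ru_\mu^2\,\bigl((\phi/u_\mu)'\bigr)^2\sigma\dd r\ge0.\qedhere
\]
\end{proof}

\subsection{Convexity of the action}

For $\nu\ge0$ and $r>0$, set
\[
p(\nu,r)=\sqrt{(s^2-\nu^2\csch^2r)_+},\qquad
S(\nu,r)=\int_0^rp(\nu,t)\dd t=\pi G_{1,r,s}(\nu).
\]
The function $S$ is continuous and nondecreasing in $r$. It satisfies
$S(0,r)=sr$ and vanishes for $\nu\ge s\sinh r$. In the region
$U=\{0<\nu<s\sinh r\}$ we have
\begin{equation}\label{eq:pythagoras}
p^2+\nu^2\coth^2r=s^2+\nu^2 .
\end{equation}
For $\nu>0$ we also introduce the angle
\begin{equation}\label{eq:angle}
A(\nu,r)=\arctan\frac{p(\nu,r)}{\nu\coth r}
\le\arctan\frac s\nu=\frac\pi2-\arctan\frac\nu s .
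\end{equation}

\begin{lemma}\label{lem:convex}
In the quadrant $\nu,r>0$, the function $S$ is $C^1$ and jointly
convex, with $\partial_\nu S=-A$ and $\partial_rS=p$.
\end{lemma}

\begin{proof}
By \eqref{eq:pythagoras}, $\cos A=\nu\coth r/\sqrt{s^2+\nu^2}$ and
$\sin A=p/\sqrt{s^2+\nu^2}$ in $U$. Hence
\[
\partial_rA=-\partial_\nu p=\frac{\nu\csch^2r}{p}>0\qquad\text{in }U,
\]
while $A=p=0$ on and beyond the curve $\nu=s\sinh r$. Integrating this
positive function over $U\cap\bigl((\nu,\infty)\times(0,r)\bigr)$ in
the two possible orders, we find $S(\nu,r)=\int_\nu^\infty A(\tau,r)\dd\tau$.
Thus $S$ has the continuous gradient $(-A,p)$. Its Hessian in $U$ is
\[
\frac1p
\begin{pmatrix}
\dfrac{s^2\coth r}{s^2+\nu^2}&-\nu\csch^2r\\[3mm]
-\nu\csch^2r&\nu^2\coth r\csch^2r
\end{pmatrix},
\qquad\text{with determinant}\quad
\frac{\nu^2\csch^2r}{s^2+\nu^2}>0 .
\]
This matrix is positive definite, and $S=0$ outside $U$. A line meets
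the curve $\nu=s\sinh r$ in at most two points of the quadrant, so the
derivative of $S$ along any line is nondecreasing.
\end{proof}

\subsection{Comparison of the two corrections}

The next lemma serves only to pass from \eqref{eq:delta} to the form of
the remainder used in \cite{DZ}.

\begin{lemma}\label{lem:corrections}
For every $s>0$, we have $0<\varepsilon(s)<\delta(s)$.
\end{lemma}

\begin{proof}
Put $\Lambda(t)=\log|(s+t)/(s-t)|$, which is positive for $t>0$. In
particular, $\varepsilon(s)>0$. For $\tau>0$, apply the residue theorem
in the upper half-plane to
$z^{-1}(z^2+\tau^2)^{-1}\log\frac{s+z}{s-z}$. The only pole is
$\mathrm i\tau$, and the singularities at $\pm s$ are logarithmic.
Taking real parts gives
\[
\int_0^\infty\Lambda(t)\frac{\tau^2}{t(t^2+\tau^2)}\dd t
=\pi\arctan\frac\tau s .
\]
Integrating over $0<\tau<1/2$, we obtain
\[
\pi^2\bigl(\delta(s)-\varepsilon(s)\bigr)=\int_0^\infty\Lambda(t)f(t)\dd t,
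\qquad
f(t)=\frac1{2t}-\arctan\frac1{2t}-\frac{\pi}{e^{2\pi t}-1}.
\]
The function $f$ tends to zero at $0$ and at $\infty$, and
\[
2f'(t)=\frac{\pi^2}{\sinh^2\pi t}-\frac1{t^2+4t^4}
\]
has the sign of $4-t^{-4}(\pi^{-2}\sinh^2\pi t-t^2)$. The subtracted
term is a power series with nonnegative coefficients, and it increases
from $\pi^2/3<4$ to infinity. So $f$ first increases and then
decreases, which forces $f>0$.
\end{proof}

\section{P\'olya's inequality for hyperbolic balls}\label{sec:balls}

The proof rests on the following radial bound. We write
$\delta=\delta(s)$.

\begin{proposition}\label{prop:radial}
Let $\mu\in\{\frac12,1,\frac32,\dots\}$ and $k\ge1$. If $u_\mu$ has at
least $k$ zeros in $(0,r]$, then
\begin{equation}\label{eq:radialbound}
S(\mu,r)\ge\pi\Bigl(k-\frac12+\delta\Bigr).
\end{equation}
\end{proposition}

We prove it for $\mu=\frac12$ and $\mu=1$ in
Subsection~\ref{subsec:base}, and pass from $\mu$ to $\mu+1$ in
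Subsection~\ref{subsec:step}.

\subsection{The two lowest orders}\label{subsec:base}

Let $\mu\in\{\frac12,1\}$, and suppose that $u_\mu$ has at least $k$
zeros in $(0,r]$. We claim that
\begin{equation}\label{eq:base}
sr\ge\pi\Bigl(k-\frac12+\frac\mu2\Bigr).
\end{equation}
For $\mu=1$ this is clear, since $u_1(t)=\sin(st)/(s\sinh t)$.

For $\mu=\frac12$, the functions $w=\sqrt{\sinh t}\,u_{1/2}(t)$ and
$v=\sqrt t\,J_0(st)$ satisfy
\[
w''+\Bigl(s^2+\frac1{4\sinh^2t}\Bigr)w=0,\qquad
v''+\Bigl(s^2+\frac1{4t^2}\Bigr)v=0 .
\]
The second coefficient is the larger one. By Sturm's comparison
theorem, $v$ vanishes between any two zeros of $w$. Since
$w'v-wv'\to0$ as $t\to0$, it also vanishes between $0$ and the first
positive zero of $w$. Thus $sr\ge j_{0,k}$, the $k$th positive zero of
$J_0$, and \eqref{eq:base} follows from the classical inequality
$j_{0,k}\ge\pi(k-\frac14)$; see \cite{Hethcote}. (Indeed,
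$j_{0,k}-\pi k$ decreases by comparison with the sine, and it tends to
$-\pi/4$ by \cite[equation~10.21.19]{DLMF}.)

Lemma~\ref{lem:convex}, \eqref{eq:angle} and \eqref{eq:base} now give
\[
S(\mu,r)=sr-\int_0^\mu A(\nu,r)\dd\nu
\ge\pi\Bigl(k-\frac12\Bigr)+\int_0^\mu\arctan\frac\nu s\dd\nu .
\]
The last integral is at least $\pi\delta$, so \eqref{eq:radialbound}
holds.

\subsection{From one order to the next}\label{subsec:step}

Assume Proposition~\ref{prop:radial} for $\mu$, and write $u=u_\mu$.
Since $S$ is nondecreasing in $r$, it suffices to bound $S(\mu+1,b)$,
where $b$ is the $k$th positive zero of $u_{\mu+1}$.

By \eqref{eq:raise}, the function $(\sinh r)^{2\mu}u'$ vanishes at $0$
and at $k$ points of $(0,b]$, the last being $b$. Its derivative is
$-(s^2+\mu^2)(\sinh r)^{2\mu}u$, so Rolle's theorem gives at least $k$
zeros of $u$ in $(0,b)$. Let $a$ be the largest zero of $u$ in $(0,b)$.
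By the inductive hypothesis,
\begin{equation}\label{eq:hyp}
S(\mu,a)\ge\pi\Bigl(k-\frac12+\delta\Bigr)>0 .
\end{equation}
In particular, $(\mu,a)\in U$. Put $p=p(\mu,a)>0$ and $W=\mu\coth a$.

Since $u'(b)=0$, we have $u(b)\ne0$. Thus $y=u'/u$ is smooth on
$(a,b]$, with $y(a+)=+\infty$ and $y(b)=0$. By \eqref{eq:radial},
\[
-y'=y^2+2\mu\coth r\;y+s^2+\mu^2 .
\]
This shows that $y'<0$ at every zero of $y$, so $y$ has only one zero
in $(a,b]$ and is positive on $(a,b)$. As $\coth$ is decreasing and
$s^2+\mu^2=W^2+p^2$, it follows that $-y'\le(y+W)^2+p^2$. Equivalently,
\[
\frac{\mathrm d}{\mathrm dr}\arctan\frac p{y+W}\le p
\qquad\text{on }(a,b).
\]
Integrating from $a$ to $b$, we get
\[
A(\mu,a)=\arctan\frac pW\le p\,(b-a).
\]
By Lemma~\ref{lem:convex}, $S$ lies above its tangent plane at
$(\mu,a)$. Therefore
\[
S(\mu+1,b)\ge S(\mu,a)-A(\mu,a)+p\,(b-a)\ge S(\mu,a).
\]
Together with \eqref{eq:hyp}, this completes the proof of
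Proposition~\ref{prop:radial}.\qed

\subsection{Proofs of the theorems and a corollary}

Let $g(\nu)=G_{1,R,s}(\nu)=S(\nu,R)/\pi$.

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
By Lemma~\ref{lem:convex}, $g$ is convex and decreases strictly from
$sR/\pi$ to $0$ on $[0,s\sinh R]$. Let $x(t)$ be its inverse, extended
by zero for $t>sR/\pi$. Then $x$ is nonnegative and convex on
$[0,\infty)$, and so is $x^{d-1}$.

Put $x_k=x(k-\frac12+\delta)$. Proposition~\ref{prop:radial} says that
$n_\mu\ge k$ implies $\mu\le x_k$. Applying Lemma~\ref{lem:sturm},
then \eqref{eq:mult}, and then the midpoint inequality for $x^{d-1}$ on
each interval $[k-1+\delta,k+\delta]$, we obtain
\[
N_{B_R}(\rho^2+s^2)
\le\sum_{k\ge1}\ \sum_{\ell+\rho\le x_k}m_{d,\ell}
\le\frac2{(d-1)!}\sum_{k\ge1}x_k^{d-1}
\le\frac2{(d-1)!}\int_\delta^\infty x(t)^{d-1}\dd t .
\]
For $\nu,t>0$, the conditions $\nu<x(t)$ and $t<g(\nu)$ are equivalent.
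Hence the last integral equals
$(d-1)\int_0^\infty\nu^{d-2}(g(\nu)-\delta)_+\dd\nu$, which proves
\eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
Interchanging the integrals and substituting $\nu=ts\sinh r$ gives
\[
\frac2{(d-2)!}\int_0^\infty\nu^{d-2}g(\nu)\dd\nu
=\frac{2s^d}{\pi(d-2)!}\int_0^1t^{d-2}\sqrt{1-t^2}\dd t
\int_0^R\sinh^{d-1}r\dd r=C_dVs^d .
\]
Here the integral in $t$ is $\frac12\mathrm B(\frac{d-1}2,\frac32)$,
and by the duplication formula the constant multiplying
$s^d\int_0^R\sinh^{d-1}r\dd r$ is
$2^{1-d}/\bigl(\Gamma(\frac d2)\Gamma(\frac d2+1)\bigr)=C_d|\mathbb S^{d-1}|$.
Consequently, with $\varepsilon=\varepsilon(s)$,
\begin{equation}\label{eq:identity}
C_dVs^d-\mathcal D_{d,1}(R,s)
=\frac2{(d-2)!}\int_0^\infty\nu^{d-2}\bigl(g(\nu)-\varepsilon\bigr)_+\dd\nu\ge0 .
\end{equation}
Also $\mathcal D_{d,1}(R,s)>0$, because $\varepsilon>0$ and $g>0$ near
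$\nu=0$. Since $\varepsilon<\delta$, Theorem~\ref{thm:delta} and
\eqref{eq:identity} imply \eqref{eq:refined}, and hence
\eqref{eq:count}. If \eqref{eq:identity} is positive, then
$g>\varepsilon$ on an interval. There
$(g-\delta)_+<(g-\varepsilon)_+$, so \eqref{eq:refined} is strict.

Letting $s\to0$ in \eqref{eq:count} shows that $\lambda_1(B_R)>\rho^2$.
We may therefore take $s^2=\lambda_k(B_R)-\rho^2$ in \eqref{eq:count},
which gives \eqref{eq:eigen}.

It remains to check optimality. Weyl's law \eqref{eq:weyl} for a fixed
ball shows that $4\pi^2$ cannot be increased. For the shift, take the
radial test function equal to $(\sinh r)^{-\rho}\sin(2\pi r/R)$ for
$R/2<r<R$ and to zero elsewhere. Its Rayleigh quotient gives
\[
\lambda_1(B_R)\le\rho^2+\frac{4\pi^2}{R^2}
+\frac{|\rho(\rho-1)|}{\sinh^2(R/2)}.
\]
The right side tends to $\rho^2$ as $R\to\infty$, so any larger shift
violates \eqref{eq:eigen} for $k=1$ and large $R$.
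\end{proof}

As in \cite{DZ}, the Berezin--Li--Yau type inequality for balls follows.

\begin{corollary}
For every geodesic ball $B_R\subset\mathbb H^d_\kappa$ of volume $V$
and every integer $m\ge1$,
\[
\sum_{k=1}^m\lambda_k(B_R)>\rho_{d,\kappa}^2m
+\frac d{d+2}\,4\pi^2\left(\frac m{\omega_dV}\right)^{2/d}m .
\]
\end{corollary}

\begin{proof}
Add the inequalities \eqref{eq:eigen} and use
$\sum_{k=1}^mk^{2/d}>\int_0^mt^{2/d}\dd t$.
\end{proof}

\begin{remark}
If $d$ is odd, only integer orders $\mu$ occur and the induction starts
at $\mu=1$. No Bessel function is then needed, and
Theorem~\ref{thm:delta} holds with the larger correction
$\pi^{-1}\int_0^1\arctan(\tau/z)\dd\tau$ in place of $\delta(z)$.
\end{remark}

\end{document}
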